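\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\mix}[1]{\|#1\|_{\mathrm{mix}}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{Parallel Minimum Cost Flow for Dense Instances\\ from a Laplacian Solver Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand, Gholizadeh, Jiang and de Vos showed that minimum cost flow with polynomially bounded integer data can be solved in $\tO(m+n^{1.5})$ work and $\tO(\sqrt n)$ depth. We give a short, self-contained proof of their theorem, with the same dependence on costs and capacities. Apart from sorting and balanced trees, the only parallel algorithm we use as a black box is a Laplacian solver.

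The proof needs no expander decomposition and no data structure for Lewis weights. The former is replaced by a partition that each query refines at a random threshold. The latter is avoided by an interior point method that stores its weights as variables and changes only a random sparse set of them in each step.
\end{abstract}

\tableofcontents

\section{Introduction}

Maximum flow, bipartite matching, shortest paths and reachability all reduce to minimum cost flow. For a long time, no parallel algorithm for this problem combined near-linear work with sublinear depth. Van den Brand, Gholizadeh, Jiang and de Vos \cite{BGJV25} found the first one for graphs with $m\ge n^{1.5}$ edges.

Their proof has two large parts. One is the sequential algorithm of \cite{BLL21}: an interior point method (IPM) whose analysis is imported, and a collection of data structures that are each made parallel. The other is a parallel batch-dynamic expander decomposition, built on \cite{CMGS25}, which those data structures need. The IPM itself only asks for solutions of Laplacian systems, so one may wonder how much of the rest is necessary.

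\begin{mdframed}
\centering
\textbf{Question:} \textit{Do these bounds have a short proof from a parallel Laplacian solver?}
\end{mdframed}

We show that they do. The proof imports no result about interior point methods, expanders or dynamic graph algorithms.

\paragraph{Techniques.}
Three changes shorten the argument.
\begin{enumerate}
\item \emph{Queries create the decomposition.} Expanders are used in \cite{BGJV25} to find the edges on which a vector of potentials has a large difference. We never compute or certify expansion. A query that is expensive on some cluster also shows how to split that cluster, and the split pays for the query.
\item \emph{Weights are variables.} We do not define the weights as a function of the flow. Their deviation from leverage scores is a second residual, next to the usual centrality error. One step reduces both residuals, and its analysis only needs the first derivative of leverage scores.
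\item \emph{The whole step is sampled.} Each iteration changes the flow and the weights on few edges, so both are stored in plain arrays.
\end{enumerate}

\subsection{Our Results}

\paragraph{Min-Cost Flow.}
Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, capacities $u$, costs $c$, and terminals $s\ne t$. An $s$-$t$ flow is a vector $0\le x\le u$ that is conserved at all other vertices. We seek a flow that minimizes $c^\top x$ among the flows of maximum value. We reprove the main theorem of \cite{BGJV25}.

\begin{theorem}\label{thm:main}
Let $u\in\Z_{\ge0}^E$ and $c\in\Z^E$, and let $W,C\ge2$ bound $\|u\|_\infty$ and $\|c\|_\infty$. With high probability, an exact minimum cost maximum $s$-$t$ flow can be computed in
\[
\tO\big((m+n^{1.5}\log(CW))\log(CW)\big)\text{ work}\quad\text{and}\quad \tO\big(\sqrt n\log(CW)\big)\text{ depth}.
\]
\end{theorem}

The bounds are not new, and we make no attempt to optimize the hidden logarithmic factors. Table~\ref{tab:compare} shows what the new proof replaces.

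\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.1cm}|p{6.7cm}|p{4.3cm}|}
\hline
\textbf{Task} & \textbf{In \cite{BGJV25}} & \textbf{Here}\\ \hline
Finding edges with large differences & Static expander decomposition, push-relabel, trimming, pruning, batch boosting & Random splits around a median (Section~\ref{sec:sampler})\\ \hline
Convergence & Imported from \cite{BLL21} & Proved in Section~\ref{sec:ipm}\\ \hline
Weights and slacks & Leverage score, Lewis weight and dual maintenance & One refresh rule (Section~\ref{sec:impl})\\ \hline
Flow and gradient & Gradient reduction and accumulation & Arrays and sorted lists\\ \hline
Linear systems & Laplacian solver & Laplacian solver\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\paragraph{Edge Sampling.}
Lemma~\ref{lem:sampler} may be useful on its own. It samples the edges of a dynamic graph according to squared potential differences, in polylogarithmic depth and against an adaptive adversary. It does the job of the expander-based heavy hitter structure of \cite{BLN20}, with a work bound that is amortized and in expectation.

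\subsection{Related Work}

\paragraph{Flow Algorithms.}
Lee and Sidford \cite{LS14} obtained $\tO(\sqrt n)$ depth with $\tO(m\sqrt n)$ work. Sequentially, the time was reduced to $\tO(m+n^{1.5})$ in \cite{BLL21}, to $m^{1+o(1)}$ in \cite{CKL22}, and very recently to near-linear by Wice \cite{Wic26}. See \cite{KMPS26,HJS26} for other recent approaches. To our knowledge, none of these sequential algorithms comes with a depth bound like that of Theorem~\ref{thm:main}, and the proof in \cite{BGJV25} is the only earlier one. For reachability and shortest paths, depth below $\sqrt n$ is now known on non-sparse graphs \cite{ABPS26}.

\paragraph{Interior Point Methods.}
Our IPM owes most to \cite{LS14} and \cite{BLL21}. From \cite{LS14} we take the weighted central path with explicitly stored weights, the trigonometric barrier, the slightly perturbed exponent in the weights, the mixed norm, and the use of an exponential potential. Sampled steps analyzed with a $\cosh$ potential are due to Cohen, Lee and Song \cite{CLS19}. Sampling by leverage scores to keep the flow nearly feasible is from \cite{BLN20}. For one-sided constraints, \cite{BLSS20} already replaced Lewis weights by leverage scores; as \cite{BLL21} explains, that reformulation does not directly extend to capacities. Detecting changes over dyadic time windows, by comparing two random embeddings, follows \cite{BLL21}. What we add is the joint sampled step on flow and weights and its short analysis.

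\paragraph{Heavy Hitters.}
The link between heavy edges and Cheeger's inequality is from \cite{BLN20}. Our sampler combines three classical ideas: the random threshold in the proof of that inequality, charging a cut to its smaller side as in \cite{KVV04}, and the logarithmic method \cite{BS80}. Jiang, Kapralov, Li and Sidford \cite{JKLS25} also test a spectral condition only at query time, but do so on top of an expander decomposition.

\subsection{Open Questions}
The second factor $\log(CW)$ in the work comes only from treating each scale of edge weights separately in Lemma~\ref{lem:sampler}. Can it be removed without complicating the sampler? The approach also spends $\Omega(n)$ work on every step, so it says nothing about near-linear work on sparse graphs.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the tools we cite, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:sampler} gives the sampler. Section~\ref{sec:ipm} analyzes the IPM, and Section~\ref{sec:impl} implements it. Section~\ref{sec:full} proves Theorem~\ref{thm:main}.

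\section{Preliminaries}\label{sec:prelim}

\paragraph{Parallel Computing.}
We count work and depth on a PRAM. As is implicit in \cite{BGJV25}, arithmetic on reals, elementary functions and drawing a uniform random number have unit cost. Parallel edges are allowed, and $m\le n^{O(1)}$ as usual. The notation $\tO(\cdot)$ hides powers of $\log n$. \emph{With high probability} (w.h.p.) means with probability $1-n^{-a}$ for an arbitrarily large constant $a$.

\paragraph{Notation.}
Products, quotients and functions of vectors are entrywise. For a vector $z\ge0$, we write $O(z)$ for a vector bounded entrywise in absolute value by a constant times $z$. For $w>0$ let $\langle z,z'\rangle_w=\sum_iw_iz_iz'_i$, with norm $\|z\|_w$. For a positive semidefinite $H$ and a vector or matrix $Z$, let $\|Z\|_H^2=\tr(Z^\top HZ)$. A \emph{sample with probabilities $p$} is a random vector $N$ with independent entries, where $N_e=1/p_e$ with probability $p_e$ and $N_e=0$ otherwise.

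\subsection{Linear Algebra}

From Section~\ref{sec:ipm} on, we work with a connected loopless graph on $n$ vertices plus a root, with $m\ge n\ge2$ edges. Let $A\in\R^{m\times n}$ be its incidence matrix without the column of the root, and let $a_e^\top$ be its rows. For conductances $d\ge0$ put $H(d)=A^\top\diag(d)A$. When this matrix is invertible, $R_e=a_e^\top H(d)^{-1}a_e$ is the \emph{effective resistance} of $e$, and $d_eR_e$ is its \emph{leverage score}. Leverage scores lie in $[0,1]$ and sum to $n$. Increasing $d$ does not increase any $R_e$.

\begin{fact}[Laplacian solver {\cite[Theorem 1.1]{SZ23}}]\label{fact:solver}
Let $H=H(d)$ be invertible, where $d$ has $m'$ nonzero entries. Given $b$ and an \emph{accuracy} $0<\delta<1/2$, w.h.p.\ one can find $h$ with $\|h-H^{-1}b\|_H\le\delta\|b\|_{H^{-1}}$ in $\tO(m'\log\frac1\delta)$ work and $\tO(\log\frac1\delta)$ depth.
\end{fact}

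The cited theorem concerns the full Laplacian. To apply it, extend $b$ to sum to zero and shift the solution so that it vanishes at the root.

\begin{fact}[Matrix Bernstein {\cite[Theorem 1.4]{Tro12}}]\label{fact:bernstein}
Let $X_e$ be independent symmetric $n'\times n'$ matrices with mean zero, $\|X_e\|\le r$ and $\|\sum_e\E X_e^2\|\le r$. For $0<\delta\le1$ we have $\Pr[\|\sum_eX_e\|\ge\delta]\le2n'e^{-\delta^2/(3r)}$.
\end{fact}

\begin{fact}[Random projection \cite{Ach03}]\label{fact:jl}
Let $S$ have $\ell$ columns and independent uniform entries $\pm\ell^{-1/2}$. For a fixed row vector $z$ and $0<\delta\le1$, we have $\|zS\|_2^2=(1\pm\delta)\|z\|_2^2$ with probability at least $1-2e^{-\ell\delta^2/12}$.
\end{fact}

\subsection{Lists}

We keep lists in balanced search trees \cite{BFS16}. A batch of insertions or deletions takes $\tO(1)$ depth and $\tO(1)$ work per item. Access by rank and prefix sums of stored values take $\tO(1)$ time.

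Suppose probabilities $p_1\ge p_2\ge\cdots$ along a list can each be evaluated in constant time. Then we can select each item $i$ independently with probability $p_i$, in $\tO(1)$ depth and $\tO(1+\sum_ip_i)$ expected work. For equal probabilities, generate the geometric gaps between selected ranks in batches of doubling size. In general, cut the list into blocks of sizes $1,2,4,\dots$, sample each block at its largest probability, and correct by rejection. The rate used in a block is at most every probability in the previous block, which gives the work bound.

\section{Overview}\label{sec:overview}

\subsection{A Sampled Interior Point Method}

We follow a central path on which edge $e$ has a barrier of weight $w_e$. If $\sum_ew_e=O(n)$ and each $w_e$ is at least comparable to the leverage score of $e$, then the path parameter can shrink by a factor $1-1/\tO(\sqrt n)$ per step. We therefore track two residuals on every edge. The residual $\alpha_e$ measures centrality, and $\beta_e$ compares $w_e$ with the leverage score plus $n/m$.

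The difficulty is a feedback loop. Changing the weights moves the central flow, which moves the leverage scores, which calls for new weights. Lemma~\ref{lem:progress} shows that this feedback cannot cancel the original change. It follows that moving each weight in the direction of its own residual makes progress, without solving for a fixed point.

Every weight is $\Omega(n/m)$, so a step of unit length in the $w$-norm has $\ell_1$-norm $O(m/\sqrt n)$. We can thus replace it by an unbiased sample on $\tO(m/\sqrt n+n)$ edges.

\subsection{Sampling without Expanders}

To draw that sample, and to notice which residuals have changed, we must find the edges on which a vector of potentials differs noticeably. Within a cluster of vertices, such an edge has an endpoint far from the median potential. So it suffices to look at the edges of the far vertices.

In an expander there are few such edges. In our clusters there may be many, but then the far vertices are only weakly attached to the rest, and we split them off. An edge that we inspect and do not cut ends up in a cluster of at most half the size. This can happen to it only $\log_2n$ times before its cluster is rebuilt.

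\section{Parallel Edge Sampling}\label{sec:sampler}

This section proves the following lemma. Here $u$ and $v$ denote vertices.

\begin{lemma}\label{lem:sampler}
There is a randomized data structure for a multigraph on $n$ vertices, initially without edges, with edge weights $b_e>0$. It supports the following operations.
\begin{itemize}
\item \textsc{Insert}$(I)$ and \textsc{Delete}$(I)$: add or remove a batch $I$ of edges.
\item \textsc{Sample}$(h\in\R^n)$: return each edge $e=uv$ independently with probability $\min\{1,b_e^2(h_u-h_v)^2\}$. The \emph{energy} of this call is $\sum_{e=uv}b_e^2(h_u-h_v)^2$.
\end{itemize}
Consider $n^{O(1)}$ adaptively chosen operations on $n^{O(1)}$ edges, whose weights lie in $\nu$ intervals of the form $(2^{i-1},2^i]$. Charge $n\nu$ to every operation, $1$ to every inserted edge, and its energy to every call of \textsc{Sample}. Then each operation has depth $\tO(1)$, and the expected total work is $\tO(1)$ times the expected total charge.
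\end{lemma}

\begin{proof}
We treat the $\nu$ intervals separately and in parallel. After scaling $h$, we may assume $b_e\in(1/2,1]$.

The edges are distributed over \emph{levels} $0,\dots,j_{\max}$, where $j_{\max}=O(\log n)$. Each level has its own adjacency lists and its own partition of the vertices into \emph{clusters}. Every edge has both ends in one cluster of its level. \textsc{Delete} just removes edges from the lists.

\paragraph{\textsc{Insert}.}
In the $i$-th call, let $j$ be maximal with $2^j\mid i$. As in a binary counter, level $j$ is empty. Put the new edges and all edges of lower levels into level $j$, and give it a single cluster.

\paragraph{\textsc{Sample}.}
Process all clusters $X$ of all levels in parallel. Let $\med_X$ be a median of $h$ on $X$. For vertices and edges in $X$, put
\[
\delta_v=\min\{1,|h_v-\med_X|\},\qquad \pi_{uv}=\max\{\delta_u,\delta_v\}^2 .
\]
The required probability for an edge $e$ is at most $\min\{1,4\pi_e\}$. We do two things.
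\begin{enumerate}
\item Each vertex $v$ proposes each of its edges independently with probability $\min\{1,4\delta_v^2\}$. An edge only counts a proposal from the endpoint with larger $\delta$, with ties broken by name. We accept that proposal with the probability that yields the required one.
\item Draw $\theta\in(0,1)$ uniformly, and make $X^\pm=\{v\in X:\pm(h_v-\med_X)>\sqrt\theta\}$ two new clusters. \emph{Scan} all edges with an end in $X^+\cup X^-$. Those that now join different clusters are \emph{cut}.
\end{enumerate}
Finally, remove all cut edges and put them back with one call of \textsc{Insert}. The output has the right distribution whatever the clusters are, and the depth is $\tO(1)$.

\paragraph{Complexity.}
An edge $e=uv$ is scanned with probability exactly $\pi_e$. If $h_u$ and $h_v$ are on the same side of the median, it is cut with probability $|\delta_u^2-\delta_v^2|$. Otherwise it is cut with probability $\pi_e$, and then $\sqrt{\pi_e}\le|h_u-h_v|$. In both cases, for every $D>0$,
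\begin{equation}\label{eq:cut}
\Pr[e\text{ is cut}]\le2|h_u-h_v|\sqrt{\pi_e}\le\frac{\pi_e}{2D}+2D(h_u-h_v)^2 .
\end{equation}

Let an edge in a cluster $X$ of level $j$ hold $\log_2|X|+(j_{\max}-j)(1+\log_2n)$ credits. This is at most $D-1$ for some $D=O(\log^2n)$. Moving an edge to a higher level releases at least one credit. So does scanning it without cutting it, because $|X^\pm|\le|X|/2$. An edge gains credits only when the user inserts it or when it is cut and put back. Counting these events over all operations gives
\[
N_{\rm move}+N_{\rm scan}\le D\,(N_{\rm insert}+N_{\rm cut}).
\]
The bound \eqref{eq:cut} holds conditionally on everything before the call. If $\mathcal E$ is the total energy, it gives $D\,\E N_{\rm cut}\le\frac12\E N_{\rm scan}+8D^2\,\E\mathcal E$. Therefore
\[
\E[N_{\rm move}+N_{\rm scan}]\le2D\,\E N_{\rm insert}+16D^2\,\E\mathcal E .
\]
The expected number of proposals is at most $8\,\E N_{\rm scan}$. All remaining work is $\tO(n)$ per operation and $\tO(1)$ per inserted edge.
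\end{proof}

\section{The Interior Point Method}\label{sec:ipm}

We consider the circulation problem $\min\{c^\top x: A^\top x=0,\ 0\le x\le u\}$ with $u>0$. Fix a large constant $K$ and let
\[
\eps=\frac1{\log_2(2m)},\qquad\kappa=\frac\eps K,\qquad\gamma=\kappa^5,\qquad\eta=\frac{\kappa^8}{\sqrt n},\qquad\lambda=\kappa^{-2}.
\]
Constants in $O(\cdot)$ do not depend on $K$. In particular, a term $O(\kappa)$ is an arbitrarily small multiple of $\eps$.

A \emph{state} consists of a flow $0<x<u$, weights $w\in\R^m_{>0}$, potentials $y\in\R^n$ and a parameter $\mu>0$. It determines
\[
\rho=\frac u\pi\sin\frac{\pi x}u,\qquad k=\cos\frac{\pi x}u,\qquad d=\frac{\rho^2}w,\qquad\hat d=\frac{\rho^2}{w^{1+\eps}},\qquad c^y=c+Ay .
\]
Note that $0<\rho\le\min\{x,u-x\}$. The barrier is $-\log\rho$, and its derivative is $-k/\rho$. Let $H=H(d)$ and $\hat H=H(\hat d)$, and let $\sigma$ be the leverage scores of $\hat d$. The \emph{residuals} are
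\[
\alpha=\frac{\rho\,c^y}{\mu w}-k,\qquad\beta=\frac{\sigma+n/m}w-1,\qquad v=(\alpha/\kappa,\ \beta)\in\R^{2m}.
\]
Both coordinates of $v$ that belong to an edge $e$ are given the weight $w_e$. On $\R^m$ and on $\R^{2m}$ we use the norm $\mix z=\max\{\|z\|_\infty,\|z\|_w/\kappa\}$.

\begin{definition}
A state is \emph{centered} if $\|v\|_\infty\le\kappa$ and $\|A^\top x\|_{H^{-1}}\le\kappa^2\gamma$.
\end{definition}

The step below uses an estimate $\bar v$ of $v$. Section~\ref{sec:impl} supplies one with
\begin{equation}\label{eq:estimate}
\|\bar v-v\|_\infty\le\kappa^4 .
\end{equation}
Let $B=\diag(\rho/w)A$.

\begin{mdframed}
\textbf{Procedure} \textsc{Step}
\begin{enumerate}
\item Let $\psi_i=\pm e^{\lambda|\bar v_i|}$, with the sign of $\bar v_i$ (either sign if $\bar v_i=0$). Let $g_i$ be $\psi_i/(\theta w_i)$ clipped to $[-1,1]$, where $\theta>0$ is such that $\|g\|_w=\kappa$. Write $g=(g^\alpha,\omega)$ and $f=k\omega-\kappa g^\alpha$.
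\item Draw a sample $N^0$ with probabilities $\min\{1,w_e/\gamma^3\}$. Solve
\[
H(N^0d)\,h=A^\top(N^0\rho f)+A^\top x/\gamma
\]
with accuracy $\gamma$. Let $\zeta=Bh$ and $\xi=f-\zeta$.
\item Draw a sample $N$ with probabilities $p_e\ge\min\{1,\max\{|g^\alpha_e|,|\omega_e|,|\zeta_e|,w_e/\gamma^3\}\}$.
\item Move to the state
\[
x'=x+\gamma N\rho\,\xi,\qquad w'=w\,e^{\gamma N\omega},\qquad y'=y+\gamma\mu h,\qquad\mu'=e^{-\eta}\mu .
\]
\end{enumerate}
\end{mdframed}

At a centered state $\sum_ew_e\ge n$, so $\theta$ exists by continuity. We say that a run \emph{fails} when it reaches a state that is not centered, or when an event that we claim w.h.p.\ does not occur. All our statements concern a run up to its first failure. The goal of this section is the following lemma.

\begin{lemma}\label{lem:path}
Start from a state with $A^\top x=0$ and $\|v\|_\infty\le\kappa^2$, and apply \textsc{Step} $n^{O(1)}$ times with estimates that satisfy \eqref{eq:estimate} until the first failure. Then w.h.p.\ the run does not fail.
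\end{lemma}

Until the proof of Lemma~\ref{lem:path}, we fix one centered state. Primes refer to the next state.

\subsection{Basic Bounds}

We have $B^\top\diag(w)B=H$. Hence $\Pi z=BH^{-1}A^\top(\rho z)$ is the projection onto the image of $B$ that is orthogonal for $\langle\cdot,\cdot\rangle_w$. For edges $e,j$ define
\[
Q_{ej}=\hat d_e\hat d_j(a_e^\top\hat H^{-1}a_j)^2,\qquad P=\diag(w)^{-1}Q,\qquad\Lambda=\diag(\sigma/w)-P .
\]

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] $\frac n{2m}\le w_e\le3$, $\sum_ew_e\le3n$, $\sigma\le(1+\kappa)w$, and $d/2\le\hat d\le2d$.
\item[(ii)] $d_ea_e^\top H^{-1}a_e\le5w_e$. For all $h$, $\|Bh\|_w=\|h\|_H$ and $\|Bh\|_\infty\le3\|h\|_H$.
\item[(iii)] $P$ has nonnegative entries and row sums at most $2$, and $\|Pz\|_\infty\le2\|z\|_w$. Both $P$ and $\Lambda$ are self-adjoint for $\langle\cdot,\cdot\rangle_w$, with spectrum in $[0,1+\kappa]$.
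\end{enumerate}
In particular, $\Pi$, $P$ and $\Lambda$ have operator norm $O(1)$ for $\mix\cdot$.
\end{lemma}

\begin{proof}
Part (i) follows from $w=(\sigma+n/m)/(1+\beta)$ and $(2m)^\eps=2$. It gives $d_ea_e^\top H^{-1}a_e\le4\sigma_e\le5w_e$. Then $(Bh)_e^2=(d_e/w_e)(a_e^\top h)^2\le5\|h\|_H^2$ by Cauchy--Schwarz.

The matrix $Q$ is the entrywise square of an orthogonal projection with diagonal $\sigma$. So it is positive semidefinite, has row sums $\sigma$, and satisfies $Q_{ej}\le\sigma_e\sigma_j$. Moreover $\diag(\sigma)-Q$ is a Laplacian, so $0\preceq Q\preceq\diag(\sigma)$. This gives the spectra. Finally,
\[
(Qz)_e^2\le\Big(\sum_jQ_{ej}\Big)\Big(\sum_jQ_{ej}z_j^2\Big)\le\sigma_e^2\sum_j\sigma_jz_j^2\le(1+\kappa)^3w_e^2\|z\|_w^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sparsify}
Let $N$ be a sample with probabilities at least $\min\{1,w_e/\gamma^3\}$, and let $\mix z=O(1)$. Then w.h.p.
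\[
(1-\gamma)H\preceq H(Nd)\preceq(1+\gamma)H,\qquad\|A^\top((N-1)\rho z)\|_{H^{-1}}\le\gamma .
\]
The first statement also holds with $\hat d,\hat H$ in place of $d,H$.
\end{lemma}

\begin{proof}
Let $b_e=(\sqrt{d_e}H^{-1/2}a_e,\sqrt{w_e}z_e)\in\R^{n+1}$. Then $\|b_e\|_2^2=O(w_e)$ and $\sum_eb_eb_e^\top\preceq O(1)I$. Edges of probability one have $N_e-1=0$. So Fact~\ref{fact:bernstein} applies to the matrices $(N_e-1)b_eb_e^\top$ with $r=O(\gamma^3)$, and w.h.p.\ their sum has norm at most $\gamma$. Its upper left block gives the first statement. Its last column gives the second, since $\sqrt{dw}=\rho$. For $\hat d$, use $b_e=\hat d_e^{1/2}\hat H^{-1/2}a_e$.
\end{proof}

\subsection{One Step}

\begin{lemma}\label{lem:direction}
W.h.p., line 2 of \textsc{Step} gives
\begin{gather}
\|Hh-A^\top(\rho f)-A^\top x/\gamma\|_{H^{-1}}=O(\gamma),\label{eq:solve}\\
\mix\xi+\mix\zeta=O(1),\qquad\|\zeta\|_\infty=O(\kappa),\qquad\|\xi-(I-\Pi)(k\omega)\|_w=O(\kappa^2).\label{eq:dir}
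\end{gather}
\end{lemma}

\begin{proof}
We have $\mix f\le2$ and $\|A^\top(\rho f)\|_{H^{-1}}=\|\Pi f\|_w\le2\kappa$, while $\|A^\top x/\gamma\|_{H^{-1}}\le\kappa^2$. So \eqref{eq:solve} follows from Lemma~\ref{lem:sparsify} with $z=f$ and Fact~\ref{fact:solver}. It implies
\[
\|\zeta-\Pi f\|_w=\|h-H^{-1}A^\top(\rho f)\|_H=O(\kappa^2).
\]
Hence $\|\zeta\|_w=O(\kappa)$, and $\|\zeta\|_\infty=O(\kappa)$ by Lemma~\ref{lem:basic}(ii). The remaining bounds follow from $\xi=f-\zeta$ and $\|f-k\omega\|_w\le\kappa^2$.
\end{proof}

We now condition on an $h$ that satisfies \eqref{eq:solve} and \eqref{eq:dir}, so that expectations are over $N$ only. Put
\[
X=\gamma N\xi,\qquad Y=\gamma N\omega,\qquad J=|X|+|Y| .
\]
Since $|\xi_e|+|\omega_e|\le|g_e^\alpha|+2|\omega_e|+|\zeta_e|\le4p_e$, we have
\begin{equation}\label{eq:jump}
J\le4\gamma\ \text{ always},\qquad\mix{\E J}=O(\gamma).
\end{equation}
In particular $0<x'<u$. The next lemma shows that the expected change of $v$ is close to $-\gamma\chi$, where
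\[
\chi=(g^\alpha,\ \omega-\Lambda\delta),\qquad\delta=2k\xi-(1+\eps)\omega .
\]

\begin{lemma}\label{lem:linear}
We always have $\|v'-v\|_\infty=O(\kappa^4)$. Moreover,
\[
\mix{\E|v'-v|}=O(\gamma/\kappa),\qquad\mix{\E[v'-v]+\gamma\chi}=O(\kappa\gamma).
\]
W.h.p., $\|A^\top x'\|_{(H')^{-1}}\le\kappa^2\gamma$.
\end{lemma}

\begin{proof}
The angle $\vartheta=\pi x/u$ changes by $X\sin\vartheta$. Taylor's theorem gives
\[
\rho'/\rho=1+kX+O(X^2),\qquad k'=k-(1-k^2)X+O(X^2).
\]

\paragraph{The residual $\alpha$.}
By definition, $\alpha'+k'=(\rho'/\rho)\,e^{\eta-Y}(\alpha+k+\gamma\zeta)$. Expanding, and using $|\alpha|\le\kappa^2$ and \eqref{eq:jump},
\begin{equation}\label{eq:alpha}
\alpha'-\alpha=\gamma\zeta+X-kY+O(\kappa^2J+\eta).
\end{equation}
The main term has expectation $\gamma(f-k\omega)=-\gamma\kappa g^\alpha$.

\paragraph{The residual $\beta$.}
Let $\Delta=\log(\hat d'/\hat d)=2kX-(1+\eps)Y+O(\gamma J)$. Fix an edge $e$, let $z=\hat H^{-1}a_e$, and let $R_e,R'_e$ be its resistances for $\hat d,\hat d'$. The numbers $q_j=Q_{ej}/\sigma_e=\hat d_j(a_j^\top z)^2/R_e$ sum to one. We claim
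\[
\Big(\sum_jq_je^{\Delta_j}\Big)^{-1}\le\frac{R'_e}{R_e}\le\sum_jq_je^{-\Delta_j}.
\]
The left inequality is Cauchy--Schwarz, in the form $(a_e^\top z)^2\le R'_e\,z^\top\hat H'z$. The right one is Thomson's principle: $R'_e\le\sum_j\phi_j^2/\hat d'_j$ whenever $A^\top\phi=a_e$, and we take $\phi=\hat d\,Az$.

Since $1/a\ge2-a$ for $a>0$, we get $R'_e/R_e=1-\sum_jq_j\Delta_j+O(\gamma\sum_jq_jJ_j)$. Now $\sigma'_e=\sigma_ee^{\Delta_e}R'_e/R_e$, and so
\[
(\sigma'-\sigma)/w=\Lambda\Delta+O(\gamma(J+PJ)).
\]
Substitute this into $1+\beta'=e^{-Y}(1+\beta+(\sigma'-\sigma)/w)$ and use $|\beta|\le\kappa$:
\begin{equation}\label{eq:beta}
\beta'-\beta=-Y+\Lambda\big(2kX-(1+\eps)Y\big)+O(\kappa(J+PJ)).
\end{equation}
The main term has expectation $-\gamma(\omega-\Lambda\delta)$.

The three bounds on $v'-v$ follow from \eqref{eq:alpha} divided by $\kappa$ and from \eqref{eq:beta}. Here we use \eqref{eq:dir}, \eqref{eq:jump}, Lemma~\ref{lem:basic}(iii), and $\mix{(\eta/\kappa)\mathbf 1}=O(\eta\sqrt n/\kappa^2)=O(\kappa\gamma)$.

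\paragraph{Feasibility.}
Since $A^\top(\rho\zeta)=Hh$,
\[
A^\top x'=\big(A^\top x+\gamma A^\top(\rho f)-\gamma Hh\big)+\gamma A^\top((N-1)\rho\xi).
\]
By \eqref{eq:solve} and Lemma~\ref{lem:sparsify}, w.h.p.\ both terms have $H^{-1}$-norm $O(\gamma^2)$. As $d'=(1+O(\gamma))d$, the last claim follows.
\end{proof}

\subsection{Progress (Proof of Lemma~\ref{lem:path})}

The next lemma is the heart of the analysis. It is the reason for the exponent $1+\eps$ and for our choice of barrier.

\begin{lemma}\label{lem:progress}
We have $\langle g,\chi\rangle_w\ge\eps\kappa^2/2$. Moreover, $g_i\chi_i\ge\eps/2$ whenever $|g_i|=1$.
\end{lemma}

\begin{proof}
The operator $2\diag(k)(I-\Pi)\diag(k)-\eps I$ is self-adjoint for $\langle\cdot,\cdot\rangle_w$, with spectrum in $[-\eps,2-\eps]$. By \eqref{eq:dir}, it maps $\omega$ to $\omega+\delta=2k\xi-\eps\omega$, up to an error of $w$-norm $O(\kappa^2)$. Since $\Lambda$ is positive semidefinite, polarization gives
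\[
\langle\omega,\Lambda\delta\rangle_w\le\tfrac14\langle\omega+\delta,\Lambda(\omega+\delta)\rangle_w\le\tfrac{1+\kappa}4\|\omega+\delta\|_w^2\le(1-\tfrac\eps2)^2\|\omega\|_w^2+O(\kappa^3).
\]
Thus $\langle g,\chi\rangle_w\ge\|g^\alpha\|_w^2+\frac34\eps\|\omega\|_w^2-O(\kappa^3)\ge\eps\kappa^2/2$.

The second claim is trivial for coordinates of $g^\alpha$, so let $|\omega_e|=1$. By \eqref{eq:dir}, $\xi_e=k_e\omega_e+O(\kappa)$. Hence
\[
\omega_e\delta_e=2k_e^2-1-\eps+O(\kappa)\le1-\eps+O(\kappa).
\]
Also $\|P\delta\|_\infty\le2\|\delta\|_w=O(\kappa)$ and $0\le\sigma_e/w_e\le1+\kappa$. So $\omega_e(\Lambda\delta)_e\le1-\eps+O(\kappa)$, which is at most $1-\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Write $\psi=\theta wg+\psi^+$. An entry $\psi_i^+$ vanishes unless $|g_i|=1$, and then $\psi_i^+g_i\ge0$. Let $\Gamma=\theta\kappa^2+\|\psi^+\|_1$. Lemma~\ref{lem:progress} and Cauchy--Schwarz give, respectively,
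\begin{equation}\label{eq:gain}
\psi^\top\chi\ge\frac\eps2\,\Gamma,\qquad\sum_i|\psi_iz_i|\le\Gamma\mix z\quad\text{for all }z.
\end{equation}

Consider $\Phi=\sum_i2\cosh(\lambda v_i)$. By the mean value theorem, $\Phi'-\Phi=\lambda\sum_i2\sinh(\lambda\tilde v_i)(v'_i-v_i)$ for some $\tilde v_i$ between $v_i$ and $v'_i$. By \eqref{eq:estimate} and Lemma~\ref{lem:linear}, $\lambda|\tilde v_i-\bar v_i|=O(\kappa^2)$. Therefore
\[
|2\sinh(\lambda\tilde v_i)-\psi_i|\le O(\kappa^2)|\psi_i|+1 .
\]
Take expectations, and apply \eqref{eq:gain} and Lemma~\ref{lem:linear}:
\[
\E\Phi'-\Phi\le\lambda\Big(-\frac{\eps\gamma}2\Gamma+O(\kappa\gamma)\Gamma+O(\kappa^2)\frac\gamma\kappa\Gamma+O(m\kappa^4)\Big)\le m .
\]

Initially $\Phi\le7m$. Freeze $\Phi$ at the first failure. After $T$ steps its expectation is then at most $(T+7)m$. A state with $\|v\|_\infty>\kappa$ has $\Phi>e^{1/\kappa}\ge(2m)^K$. By Markov's inequality, w.h.p.\ the run does not fail in this way. Every other failure is one of $n^{O(1)}$ events that we exclude w.h.p.
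\end{proof}

\section{Implementation}\label{sec:impl}

We now show how to execute \textsc{Step} without looking at every edge.

\begin{lemma}\label{lem:impl}
Suppose that the numbers $\rho_e/w_e$ of all centered states of the run lie in $\nu$ intervals $(2^{i-1},2^i]$. Up to the first failure, $T\le n^{O(1)}$ steps can be executed with estimates satisfying \eqref{eq:estimate}, in $\tO(T)$ depth and $\tO(m+T(m/\sqrt n+n\nu))$ expected work.
\end{lemma}

We store $x,w,y,\mu,A^\top x$ and $\bar v$ explicitly, and keep a log of their changes and of the partial sums of the vectors $h$. The vectors $g,f,\zeta,\xi$ are never written down. Each of their entries can be evaluated in constant time from $\theta$ and $h$. We also keep three structures:
\begin{itemize}
\item the edges, sorted by $w_e$;
\item the $2m$ coordinates, sorted by $|\psi_i|/w_i$, with prefix sums of $w_i$ and of $\psi_i^2/w_i$;
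\item the sampler of Lemma~\ref{lem:sampler} with weights $\rho_e/w_e$. With potential zero at the root, \textsc{Sample}$(h)$ returns $e$ with probability $\min\{1,(Bh)_e^2\}$.
\end{itemize}
We will use that $\|z\|_2^2\le(2m/n)\|z\|_w^2$, by Lemma~\ref{lem:basic}(i).

\subsection{Executing a Step}

The prefix sums let us evaluate $\|g\|_w$ for any $\theta$. So a binary search in the second list, followed by solving one equation, finds $\theta$. Line 2 of \textsc{Step} uses the first list and Fact~\ref{fact:solver}, and takes $\tO(n)$ expected work.

For line 3 we take the union of three independent selections:
\begin{itemize}
\item each edge with probability $\min\{1,w_e/\gamma^3+1/\sqrt n\}$, from the first list;
\item the edge of each coordinate $i$ with probability $|g_i|$, from the second list;
\item the output of \textsc{Sample}$(n^{1/4}h)$.
\end{itemize}
We call the selected edges \emph{touched}. Different edges are touched independently, with probabilities $p_e$ that we can evaluate in constant time. These are large enough because $|\zeta_e|\le\max\{1/\sqrt n,\sqrt n\,\zeta_e^2\}$.

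We have $\|g\|_1\le\sqrt{2m}\|g\|_2=O(m/\sqrt n)$, and the call has energy $\sqrt n\|\zeta\|_2^2=O(m/\sqrt n)$. So $\tO(m/\sqrt n+n)$ edges are touched in expectation. Only they change $x_e$ or $w_e$, and we update $A^\top x$ and the three structures accordingly.

\subsection{Resistance Embeddings}

We estimate leverage scores as Spielman and Srivastava \cite{SS11} do. For conductances $\tilde d$, let
\[
M(\tilde d)=H(\tilde d)^{-1}A^\top\diag(\tilde d)^{1/2}.
\]
Let $S$ be an $m\times\ell$ matrix as in Fact~\ref{fact:jl}, with $\ell=\lceil\gamma^{-3}\rceil$. The \emph{embedding} of $\tilde d$ is the matrix $Z$ obtained by computing each column of $M(\tilde d)S$ with accuracy $\gamma/m$. We only generate the rows of $S$ that we need. The work is near-linear in the support of $\tilde d$, and the depth is $\tO(1)$.

\begin{lemma}\label{lem:embed}
In any state, suppose $(1-\gamma)\hat H\preceq H(\tilde d)\preceq(1+\gamma)\hat H$. Then w.h.p.\ $\|Z-M(\tilde d)S\|_{\hat H}\le\gamma$, and $\hat d_e\|a_e^\top Z\|_2^2=(1+O(\gamma))\sigma_e$ for all $e$.
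\end{lemma}

\begin{proof}
Let $E=Z-M(\tilde d)S$. Fact~\ref{fact:solver} gives $\|E\|_{H(\tilde d)}^2\le(\gamma/m)^2\|S\|_F^2=\gamma^2/m$, which proves the first claim. Hence $\hat d_e\|a_e^\top E\|_2^2\le\gamma^2\sigma_e$. Now apply Fact~\ref{fact:jl} to the rows $a_e^\top M(\tilde d)$, whose squared norms are $a_e^\top H(\tilde d)^{-1}a_e$.
\end{proof}

The next lemma bounds how far the embedding moves when the conductances change.

\begin{lemma}\label{lem:move}
Let $H(d^0)$ and $H(d^1)$ be invertible, and let $0\preceq H^\circ\preceq2H(d^i)$ for $i=0,1$. If $R^*$ denotes the resistances for $d^*=\max\{d^0,d^1\}$, then
\[
\|M(d^1)-M(d^0)\|_{H^\circ}^2\le4\sum_eR_e^*\Big(\sqrt{d_e^1}-\sqrt{d_e^0}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Write $M^i=M(d^i)$ and $M^*=M(d^*)$. The left side is at most $4\sum_{i=0,1}\|M^i-M^*\|^2_{H(d^i)}$. Directly from the definition of $M$,
\begin{gather*}
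\|M^i\|^2_{H(d^i)}=n=\sum_ed_e^*R_e^*,\qquad\|M^*\|^2_{H(d^i)}=\sum_ed_e^iR_e^*,\\
\tr\big((M^*)^\top H(d^i)M^i\big)=\sum_e\sqrt{d_e^*d_e^i}\,R_e^* .
\end{gather*}
So $\|M^i-M^*\|^2_{H(d^i)}=\sum_eR_e^*(\sqrt{d_e^*}-\sqrt{d_e^i})^2$. Sum over $i$.
\end{proof}

\subsection{Maintaining the Residuals (Proof of Lemma~\ref{lem:impl})}

To \emph{refresh} an edge, we recompute its two entries of $\bar v$ and update the second list. We evaluate $\alpha_e$ exactly, and $\beta_e$ up to $O(\gamma)$ from an embedding for the current state.

Let $T_0\in[\sqrt n,2\sqrt n)$ be a power of two, and let time $t$ refer to the state after $t$ steps. If $T_0\mid t$, we refresh all edges using the embedding of $\hat d$. This costs $\tO(m+Tm/\sqrt n)$ in total. Otherwise, for each $j\ge0$ with $2^j\mid t$, we process the \emph{window} $[t-2^j,t]$ as follows. The superscripts ``old'' and ``new'' refer to its two ends.

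\begin{mdframed}
\textbf{Procedure} \textsc{Window}
\begin{enumerate}
\item Let $F$ be the set of edges touched in the window, and let $\bar h$ be the sum of its $2^j$ vectors $h$.
\item Draw a sample $N$ with probability $1$ on $F$ and $\min\{1,w_e/\gamma^3\}$ elsewhere. Compute the embeddings $Z^\old$ of $N\hat d^\old$ and $Z^\new$ of $N\hat d^\new$, using the same fresh $S$.
\item Delete $F$ from the sampler. Call \textsc{Sample} on $\bar h/\kappa$ and on each column of $\sqrt\ell\,(Z^\new-Z^\old)/\gamma$. Insert $F$ again.
\item Using $Z^\new$, refresh $F$ and all edges that were returned.
\end{enumerate}
\end{mdframed}

Outside $F$, the values $\rho_e,w_e,\hat d_e$ are constant during the window. So Lemma~\ref{lem:sparsify} applies to $N$ at both ends, and hence Lemma~\ref{lem:embed} applies to both embeddings.

\paragraph{Correctness.}
Suppose that \textsc{Window} does not refresh $e$. Then $e\notin F$, and no call had probability one of returning $e$. Hence
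\[
|(B\bar h)_e|<\kappa,\qquad(\rho_e/w_e)\|a_e^\top(Z^\new-Z^\old)\|_2<\gamma .
\]
Summing \eqref{eq:alpha} over the window shows that $\alpha_e$ changed by $\gamma(B\bar h)_e+O(\eta\sqrt n)=O(\kappa\gamma)$. Since $\hat d_e/w_e\le2(\rho_e/w_e)^2$, Lemma~\ref{lem:embed} shows that $\sqrt{\sigma_e/w_e}$ changed by $O(\gamma)$. This quantity is $O(1)$, so $\beta_e$ also changed by $O(\gamma)$.

The time since the last refresh of any edge splits into $O(\log n)$ windows, each of which was processed without refreshing it. So $\|\bar v-v\|_\infty=O(\gamma\log n)\le\kappa^4$, which is \eqref{eq:estimate}.

\paragraph{Complexity.}
Each step and each window has depth $\tO(1)$ and makes $\tO(1)$ calls to the sampler. Apart from the energy of these calls, a window costs $\tO(|F|+n\nu)$ in expectation. (Refreshing a returned edge is paid for by the work of returning it.) Each step lies in $O(\log n)$ windows. It therefore suffices to show that the expected energy of a window is $\tO(2^jm/\sqrt n)$. Below, $\tau$ ranges over the steps of the window, and $w^\tau$ is the weight vector before step $\tau$.

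The first call has energy at most $\kappa^{-2}(\sum_\tau\|\zeta^\tau\|_2)^2=\tO(4^jm/n)$. This is small enough, as $2^j<2\sqrt n$.

Let $H^\circ=\sum_{e\notin F}\hat d_ea_ea_e^\top$. The other calls have total energy $\tO(m/n)\cdot\|Z^\new-Z^\old\|^2_{H^\circ}$. Put $d^0=N\hat d^\old$ and $d^1=N\hat d^\new$. The matrix $H^\circ$ is dominated by $\hat H$ at both ends, so $H^\circ\preceq2H(d^i)$. Apply Lemma~\ref{lem:embed} to the solver errors, and Fact~\ref{fact:jl} to the rows $a_e^\top(M(d^1)-M(d^0))$. W.h.p.,
\[
\|Z^\new-Z^\old\|^2_{H^\circ}=O\big(1+\|M(d^1)-M(d^0)\|^2_{H^\circ}\big).
\]

Only edges of $F$ contribute to the sum in Lemma~\ref{lem:move}. They have $N_e=1$, and so $d_e^*R_e^*\le2\max\{\sigma_e^\old,\sigma_e^\new\}$. Moreover, $|\log(d_e^1/d_e^0)|=O(\sum_\tau J_e^\tau)$. The term of such an edge is therefore
\[
O\Big(\max\{w_e^\old,w_e^\new\}\cdot\min\Big\{1,\sum_\tau J_e^\tau\Big\}\Big)=O\Big(\sum_\tau w_e^\tau J_e^\tau\Big).
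\]
To see the last bound, start at the end of the window where $w_e$ is larger, and collect steps until their $J_e^\tau$ sum to at least one or the window is exhausted. On these steps $w_e$ stays within a constant factor, because a step changes $\log w_e$ by at most $J_e^\tau$.

Finally, \eqref{eq:jump} and Cauchy--Schwarz give $\E\sum_ew_e^\tau J_e^\tau=O(\sqrt n)$ for each step. So the expected energy is $\tO(m/n)\cdot2^j\sqrt n$, as required. This proves Lemma~\ref{lem:impl}.\qed

\section{Full Algorithm}\label{sec:full}

It remains to find a starting state, to bound $\nu$, and to round. These steps are standard; compare \cite{DS08,LS14,BLL21}. Write $L=\log(CW)$. We may assume $L\le n^{O(1)}$, since otherwise a sequential strongly polynomial algorithm \cite{Tar85} runs in $O(L)$ time.

\subsection{Initialization}

\paragraph{The Graph.}
Remove edges of capacity zero. Saturate the loops of negative cost, and remove all loops. Add an edge from $t$ to $s$ with capacity $mW$ and cost $-nC$. Simple paths in the input cost less than $nC$, so a minimum cost circulation yields a minimum cost maximum flow.

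Next add a root, with one edge to and one edge from every vertex. Under the flow $u/2$, each vertex has a half-integral imbalance $b$. Give its two root edges capacities $1$ and $1+2|b|$, assigned so that $u/2$ becomes a circulation. Give all root edges cost $2nC$. Every simple cycle through the root then has positive cost, so optimal circulations avoid the root. From now on, $m$ counts the edges of this graph.

\paragraph{The Costs.}
We use the isolation argument of \cite{KS01}. Let $U_0$ be the largest capacity and $\Theta=10mU_0$. Replace each $c_e$ by $2mU_0\Theta\,c_e+r_e$, for independent uniform $r_e\in\{1,\dots,\Theta\}$. The vertices of the feasible region are integral, and the perturbation adds between $0$ and $mU_0\Theta$ to their costs. So every new optimum is an old optimum.

With the other costs fixed, the optimal value is a concave piecewise linear function of $c_e$ with integer slopes in $[0,U_0]$. It has at most $U_0$ breakpoints, and two optima can differ on $e$ only at a breakpoint. Hence the optimum $x^*$ is unique with probability at least $9/10$. Let $U$ be the largest capacity or absolute cost, so that $\log U=\tO(L)$.

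\paragraph{The Weights.}
Set $x=u/2$ and $y=0$. We find $w$ with the iteration of Cohen and Peng \cite{CP15}. Define $\mathcal F(w)=w(1+\beta)^{1/(2+\eps)}$. Then
\[
\mathcal F(w)_e^{2+\eps}=\rho_e^2\,a_e^\top H(\rho^2/w^{1+\eps})^{-1}a_e+\tfrac nm\,w_e^{1+\eps}.
\]
The right side is nondecreasing in $w$ and homogeneous of degree $1+\eps$. So $\mathcal F$ contracts the metric $\|\log w-\log\tilde w\|_\infty$ by the factor $\frac{1+\eps}{2+\eps}\le\frac23$.

By Lemma~\ref{lem:embed} with $\tilde d=\hat d$, we can evaluate $\mathcal F$ up to distance $O(\gamma)$ in $\tO(m)$ work and $\tO(1)$ depth. Start from $w=\mathbf 1$, where the distance $D$ from $w$ to $\mathcal F(w)$ is at most $\log(2m)$. Each iteration replaces $D$ by at most $\frac23D+O(\gamma)$. After $\tO(1)$ iterations, $\|\beta\|_\infty=O(\gamma)\le\kappa^2$.

Finally, set $\mu=2mU^2/\kappa^3$. Since $k=0$ and $w\ge1/(2m)$, we get $\|\alpha\|_\infty\le\kappa^3$. This state satisfies the assumptions of Lemma~\ref{lem:path}.

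\subsection{Rounding and Complexity Analysis}

\begin{lemma}\label{lem:gap}
At a centered state, $x^\circ=x-\rho\cdot BH^{-1}A^\top x$ is a feasible circulation whose cost is within $24\mu n$ of the optimum. If also $\mu\ge1/(200nU)$, then $|\log(\rho_e/w_e)|=O(\log(mU))$ for all $e$.
\end{lemma}

\begin{proof}
We have $A^\top x^\circ=0$. Lemma~\ref{lem:basic}(ii) gives $|x^\circ-x|\le\rho$, so $0\le x^\circ\le u$. Circulations have the same cost under $c$ and $c^y$. Thus $\mathrm{LB}=\sum_e\min\{0,c^y_eu_e\}$ is a lower bound on the optimum.

Recall that $c_e^y=\mu w_e(\alpha_e+k_e)/\rho_e$. If $c_e^y>0$, then $k_e>-1/2$. This means $x_e<2u_e/3$, and hence $x_e\le3\rho_e$. It follows that $c_e^yx_e^\circ\le(2\mu w_e/\rho_e)\cdot4\rho_e=8\mu w_e$. Symmetrically, $|c_e^y|(u_e-x_e^\circ)\le8\mu w_e$ if $c_e^y<0$. Summing gives $c^\top x^\circ-\mathrm{LB}\le24\mu n$.

Since $u/2$ is a circulation,
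\[
\tfrac12\sum_e|c_e^y|u_e=c^\top u/2-\mathrm{LB}\le mU^2+24\mu n .
\]
As $u_e\ge1$, we get $|c_e^y|\le2mU^2+48\mu n$. If $|k_e|\ge1/2$, then $\rho_e/w_e\ge\mu/(4|c_e^y|)\ge(mU)^{-O(1)}$. Otherwise $\rho_e\ge1/4$ and $\rho_e/w_e\ge1/12$. In both cases $\rho_e/w_e\le2mU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initialize as above, and apply \textsc{Step} until $\mu\le1/(100nU)$. This takes $T=\tO(\sqrt n\,L)$ steps. By Lemma~\ref{lem:gap}, Lemma~\ref{lem:impl} applies with $\nu=\tO(L)$. Up to the first failure, the steps therefore take $\tO(\sqrt n\,L)$ depth and expected work
\[
\tO\big(m+\sqrt n\,L\,(m/\sqrt n+nL)\big)=\tO(mL+n^{1.5}L^2).
\]
By Lemma~\ref{lem:path}, w.h.p.\ there is no failure.

Suppose that $x^*$ is unique. The final $x^\circ$ is a convex combination of feasible integral circulations, and all of them except $x^*$ cost at least $c^\top x^*+1$. By Lemma~\ref{lem:gap}, those have total coefficient at most $24\mu n\le1/(4U)$. Hence $\|x^\circ-x^*\|_\infty\le1/4$.

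We compute $H^{-1}A^\top x$ with accuracy $1/(10U)$, in $\tO(mL)$ work and $\tO(L)$ depth. By Lemma~\ref{lem:basic}(ii), this determines every entry of $x^\circ$ to within $1/10$. Rounding to the nearest integers gives $x^*$.

Abort a run if it attempts an undefined operation, exceeds the depth bound, or exceeds ten times the bound on its expected work. By Markov's inequality, a run still returns an optimal circulation with probability at least $1/2$. We execute $O(\log n)$ independent runs in parallel, and return the feasible output that is cheapest under the unperturbed circulation costs. W.h.p.\ it is optimal, and it gives a minimum cost maximum $s$-$t$ flow.
\end{proof}

\begin{thebibliography}{CMGS25}\small

\bibitem[ABPS26]{ABPS26} V.~Ashvinkumar, A.~Bernstein, M.~Probst Gutenberg, T.~Saranurak. Parallel reachability and shortest paths on non-sparse digraphs: near-linear work and sub-square-root depth. arXiv:2605.03892, 2026.

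\bibitem[Ach03]{Ach03} D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.} 66(4), 2003.

\bibitem[BFS16]{BFS16} G.~Blelloch, D.~Ferizovic, Y.~Sun. Just join for parallel ordered sets. \emph{SPAA}, 2016.

\bibitem[BGJV25]{BGJV25} J.~van den Brand, H.~Gholizadeh, Y.~Jiang, T.~de Vos. Parallel minimum cost flow in near-linear work and square root depth for dense instances. arXiv:2503.13274, 2025.

\bibitem[BLL+21]{BLL21} J.~van den Brand, Y.~T.~Lee, Y.~P.~Liu, T.~Saranurak, A.~Sidford, Z.~Song, D.~Wang. Minimum cost flows, MDPs, and $\ell_1$-regression in nearly linear time for dense instances. \emph{STOC}, 2021. arXiv:2101.05719.

\bibitem[BLN+20]{BLN20} J.~van den Brand, Y.~T.~Lee, D.~Nanongkai, R.~Peng, T.~Saranurak, A.~Sidford, Z.~Song, D.~Wang. Bipartite matching in nearly-linear time on moderately dense graphs. \emph{FOCS}, 2020. arXiv:2009.01802.

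\bibitem[BLSS20]{BLSS20} J.~van den Brand, Y.~T.~Lee, A.~Sidford, Z.~Song. Solving tall dense linear programs in nearly linear time. \emph{STOC}, 2020. arXiv:2002.02304.

\bibitem[BS80]{BS80} J.~Bentley, J.~Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms} 1(4), 1980.

\bibitem[CKL+22]{CKL22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.

\bibitem[CLS19]{CLS19} M.~B.~Cohen, Y.~T.~Lee, Z.~Song. Solving linear programs in the current matrix multiplication time. \emph{STOC}, 2019.

\bibitem[CMGS25]{CMGS25} D.~Chen, S.~Meierhans, M.~Probst Gutenberg, T.~Saranurak. Parallel and distributed expander decomposition: simple, fast, and near-optimal. \emph{SODA}, 2025.

\bibitem[CP15]{CP15} M.~B.~Cohen, R.~Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.

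\bibitem[DS08]{DS08} S.~Daitch, D.~Spielman. Faster approximate lossy generalized flow via interior point algorithms. \emph{STOC}, 2008.

\bibitem[HJS26]{HJS26} B.~Haeupler, Y.~Jiang, T.~Saranurak. Combinatorial minimum cost flow in almost-linear time on dense graphs. arXiv:2610.32556, 2026.

\bibitem[JKLS25]{JKLS25} S.~Jiang, M.~Kapralov, L.~Li, A.~Sidford. Generalized flow in nearly-linear time on moderately dense graphs. arXiv:2510.17740, 2025.

\bibitem[KMPS26]{KMPS26} R.~Kyng, S.~Meierhans, M.~Probst Gutenberg, A.~Sulser. A simpler and faster min-cost flow solver via min-ratio cycles from distance oracles. arXiv:2609.23852, 2026.

\bibitem[KS01]{KS01} A.~Klivans, D.~Spielman. Randomness efficient identity testing of multivariate polynomials. \emph{STOC}, 2001.

\bibitem[KVV04]{KVV04} R.~Kannan, S.~Vempala, A.~Vetta. On clusterings: good, bad and spectral. \emph{J. ACM} 51(3), 2004.

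\bibitem[LS14]{LS14} Y.~T.~Lee, A.~Sidford. Path finding methods for linear programming: solving linear programs in $\tO(\sqrt{\mathrm{rank}})$ iterations and faster algorithms for maximum flow. \emph{FOCS}, 2014. See also arXiv:1910.08033.

\bibitem[SS11]{SS11} D.~Spielman, N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40(6), 2011.

\bibitem[SZ23]{SZ23} S.~Sachdeva, Y.~Zhao. A simple and efficient parallel Laplacian solver. \emph{SPAA}, 2023. arXiv:2304.14345.

\bibitem[Tar85]{Tar85} \'E.~Tardos. A strongly polynomial minimum cost circulation algorithm. \emph{Combinatorica} 5(3), 1985.

\bibitem[Tro12]{Tro12} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12(4), 2012.

\bibitem[Wic26]{Wic26} A.~Wice. Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.

\end{thebibliography}
\end{document}
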